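# Disorder in the mixed ferro/antiferromagnetic Potts model for $q=4$ and $q\ge 9$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foster and Gérard conjectured, on numerical evidence, that the square-lattice Potts model with ferromagnetic rows and antiferromagnetic columns has no transition for $q>3$. For every integer $q\ge9$ we prove that spin correlations decay exponentially at all temperatures and all coupling ratios. For $q=4$ we prove that there is no long-range order at any temperature. We also prove that the whole transfer matrix spectrum is gapped and the free energy is smooth, at all temperatures for large $q$ and at low temperatures for $q=4$. The last case uses the recent proof of the Haldane gap.

---

This letter concerns the square-lattice Potts model

$$\mathcal H=-\sum_{x,y}\big[J_x\,\delta(\sigma_{x,y},\sigma_{x+1,y})+J_y\,\delta(\sigma_{x,y},\sigma_{x,y+1})\big]$$

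in the mixed regime $J_x>0>J_y$. The spins take $q$ values, called colours. We put

$$v=e^{\beta J_x}-1>0,\qquad w=1-e^{\beta J_y}\in(0,1),\qquad s=v+q .$$

A horizontal edge then has weight $1+v\delta$ and a vertical edge has weight $1-w\delta$.

The isotropic antiferromagnet is known to be disordered at all temperatures for $q\ge6$ [1, 2]. Those proofs bound the influence of one spin on a finite block. They do not carry over to the mixed model, whose rows become rigid as $v\to\infty$.

For the mixed model, Kinzel, Selke and Wu [3] proposed the critical line $(2+v)w=q$, which would give a transition for every $q$. Truong [4] showed that this line violates the symmetries of the model unless $q=2$. For $q=3$ a Kosterlitz–Thouless transition was predicted [5] and has numerical support [6, 7]. Yasumura [8] reported positive critical temperatures for $q>3$ as well. Foster and Gérard [6] found instead that the finite-size critical points disappear near $q=3$, and conjectured that no transition occurs above this value. Earlier, Koo and Saleur [9] had related mixed four-state Potts models to Heisenberg chains and to Haldane's conjecture. We know of no proof of disorder in the mixed model that reaches low temperature for any $q$.

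Here we exclude both an ordered and a Kosterlitz–Thouless phase for $q\ge9$. For $q=4$ we exclude order at all temperatures and criticality at low temperatures. This does not settle the whole conjecture, and the remaining cases are listed at the end.

We use the same strips as [6]. On a torus with $L$ rows and $N$ columns,

$$\mathcal Z(L,N)=\operatorname{Tr}T_L^N=\operatorname{Tr}K_N^L,\qquad T_L=V^{1/2}DV^{1/2},$$

$$V=\prod_y(v+E_y),\qquad D=\prod_y\big(1-w\,\delta(\sigma_y,\sigma_{y+1})\big).$$

Here $E_y$ is the all-ones matrix on spin $y$, and $K_N$ is the real symmetric row-to-row transfer matrix. Unless stated otherwise, $N$ and $L\ge4$ are even. Let $\lambda_0>\lambda_1\ge\dots>0$ be the eigenvalues of $T_L$, and set $1/\xi_L=\log(\lambda_0/\lambda_1)$. The limit $N\to\infty$ defines the strip measure, with spin correlation

$$G(x,y)=\frac{q\,\mathbb P(\sigma_{0,0}=\sigma_{x,y})-1}{q-1},\qquad |y|\le L/2 .$$

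**Theorem 1.** *Let $q\ge9$ be an integer. For all $v$, $w$ and $L$,*

$$|G(x,y)|\le 400\,q\,\exp\Big[-\frac{|y|+q|x|/s}{1000}\Big].$$

*Every eigenvalue $\lambda$ of $T_L$ with an eigenvector that is not invariant under colour permutations satisfies $\log(\lambda_0/\lambda)\ge q/(1000s)$.*

**Theorem 2.** *Let $q=4$. For all $v$ and $w$, in every limit of strip measures as $L\to\infty$, we have $\sup_x|G(x,y)|\to0$ as $|y|\to\infty$.*

**Theorem 3.** *There are constants $q_1$ and $c_1$ with the following property. If either (a) $q\ge q_1$, or (b) $q=4$ and $vw>c_1$, then $\xi_L$ stays bounded as $L\to\infty$, and the free energy is infinitely differentiable in $(\beta J_x,\beta J_y)$.*

For fixed couplings, condition (b) holds at all sufficiently low temperatures. Its proof uses a computer-assisted estimate from [10]. Nothing else below depends on a computer calculation.

***Proof of Theorem 1.*** We use the Ising embedding of [11, 12]. Place bonds independently between neighbouring sites with colours in $\{1,2\}$. A horizontal pair of equal colours is bonded with probability $v/(1+v)$, and a vertical pair of different colours with probability $w$. On the strip all clusters are almost surely finite, and exchanging 1 and 2 on one cluster preserves the joint weight.

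Consider two observables, one of which is odd under this exchange. Only configurations in which a cluster meets both supports contribute to the expectation of their product. Taking both to be $\delta(\sigma,1)-\delta(\sigma,2)$ gives, for any $q$,

$$G(x,y)=(-1)^y\,\frac q2\;\mathbb P\big((0,0)\leftrightarrow(x,y)\big).\tag{1}$$

A *run* is a maximal horizontal interval of constant colour. A connection in (1) requires a *chain* of distinct runs $I_0,\dots,I_n$ joining the two sites. Consecutive runs of a chain lie in adjacent rows and share a column, and the colours 1 and 2 alternate with the parity of the row.

**Lemma 1.** *For $q\ge5$ there are $\theta\in(0,1)$ and $\kappa>0$ with*

$$1-\theta\ge\frac{q-4}{s},\qquad \frac{\kappa}{(1-\theta)^2}\le\frac{q-1}{(q-4)^2},$$

*such that given intervals of $\ell_0,\dots,\ell_n$ sites form a chain with probability at most $2\prod_k\kappa\theta^{\ell_k-1}$.*

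*Proof.* We first bound $\lambda_0$ from below. The largest eigenvalue of the $q\times q$ matrix $(\alpha+E)\operatorname{diag}(1-u,1,\dots,1)$ is $\alpha+t$, where

$$\frac{q-1}{t}+\frac{1-u}{t+\alpha u}=1 .$$

For $\alpha\ge0$ and $0\le u\le1$, the number $d(\alpha,u)=q-t$ therefore lies in $[0,1]$ and increases with both arguments. Put $d=d(v,\,2w-w^2)$. A row lying between two rows frozen in the same colour has growth rate $s-d$.

For a two-row ladder, the colour difference modulo $q$ evolves by $[v^2+(2v+q)E]\operatorname{diag}(1-w,1,\dots,1)$. Since $v^2/(2v+q)\le v$ and $w\le2w-w^2$, the ladder has growth rate at least $s^2-(2v+q)d$. A single row has growth rate $s$. The ratio of the ladder and single-row partition functions is a Rayleigh quotient of $K_N$, and $L$ is even. Hence

$$\lambda_0\ge\Lambda^L,\qquad \Lambda=s-\frac{(2v+q)d}{s},\qquad s-2\le\Lambda\le s-d.\tag{2}$$

Define

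$$\theta=\frac{(v+1)(s-d)}{\Lambda^2},\qquad \kappa=\frac{(q-1)s^2}{\Lambda^4}.$$

The two stated inequalities follow from

$$\Lambda^2-(v+1)(s-d)\ge(q-1)s-(3v+2q-1)d\ge(q-4)s .$$

Now fix one of the two colourings of the chain. Runs of the chain in the same row have the same colour, so they are not adjacent. The event can therefore be imposed by giving each horizontal edge one of three weight matrices:

- outside the chain, $F=v+E$, of norm $s$;
- inside a run of colour $c$, $B(a,b)=(v+1)\delta_{ac}\delta_{bc}$, of norm $v+1$;
- at an end of that run, $C(a,b)=(1-\delta_{ac})\delta_{bc}$ or its transpose, of norm $\sqrt{q-1}$.

Assign to each plaquette the square roots of its four edge weights. We apply the chessboard estimate [13] for reflections in lattice lines. It bounds the sum over spins of a product of non-negative plaquette functions by a product of one factor per plaquette. That factor is the $(LN)$th root of the sum obtained by reflecting the plaquette's function onto every plaquette of the torus.

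Let $z(A,A')$ be the upper limit of this factor as $N\to\infty$, for a plaquette with horizontal matrices $A$ and $A'$. Plaquettes of type $(F,F)$ cancel exactly against the normalisation. For type $(B,F)$ the reflected system has alternate rows frozen, so

$$z(B,F)^2=(v+1)(s-d)=\Lambda^2\theta .$$

In the remaining cases we bound the vertical weights by 1, which gives $z(A,A')^2\le\|A\|\,\|A'\|$. Set $\pi(F)=1$, $\pi(B)=\theta$ and $\pi(C)=\sqrt\kappa$. The ratio $\|A\|/(\Lambda\pi(A))$ equals $s/\Lambda$ for $F$, $\Lambda/s$ for $C$, and $\Lambda/(s-d)\le1$ for $B$. So $z(A,A')^2\le\Lambda^2\pi(A)\pi(A')$ for every type other than $(F,F)$.

Each horizontal edge belongs to two plaquettes. By (2), the probability is at most the product of $\pi$ over the horizontal edges, which is $\prod_k\kappa\theta^{\ell_k-1}$. ∎

It remains to count chains. Define $\tau$ by $1-\tau=0.998(1-\theta)$, and put $\mu=1/(1-\tau)$. For $q\ge9$,

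$$\rho:=3.1\,\kappa\mu^2\le\frac{3.1\times0.32}{0.998^2}<0.996 .$$

Suppose that a run of length $\ell$ overhangs its predecessor by $a$ sites on the left and $b$ on the right. Give it the test weight

$$h=2.1\mu+\ell+\chi(a)+\chi(b),\qquad \chi(b)=b+0.4\mu(1-\tau^b).$$

We shall use

$$\Psi:=\sum_{b\ge1}\tau^b\chi(b)=\mu^2\tau\Big(1+\frac{0.4}{1+\tau}\Big)\le1.2\mu^2 .$$

We sum $\tau^{\ell'-1}h'$ over the possible next runs, where $\ell'$ and $h'$ are the length and test weight of the next run. Those on the side away from the predecessor contribute

$$\sum_{\ell'\ge1}\tau^{\ell'-1}(\ell+\ell'-1)(2.1\mu+\ell')+2\mu\Psi\le\mu^2(3.1\ell+6.5\mu).$$

Those in the predecessor's row are disjoint from it. Such a run on the right must start at one of the $b$ overhanging sites, so these runs contribute

$$3.1\mu^2b+\mu(1-\tau^b)\Psi\le3.1\mu^2\chi(b).$$

The same bound holds on the left. Since $6.5<3.1\times2.1$, the total is at most $3.1\mu^2h$. With weight $\kappa\tau^{\ell-1}$ per run, each step therefore multiplies the sum by at most $\rho$.

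For the first run take $a=b=0$ and allow both directions. The sum of $\kappa\tau^{\ell-1}h$ over runs through the origin is at most $4.1\kappa\mu^3$, while $h\ge2.1\mu$ always. A chain reaching $(x,y)$ has $n\ge|y|$ and $\sum_k(\ell_k-1)\ge|x|$. Consequently

$$\mathbb P\big((0,0)\leftrightarrow(x,y)\big)\le8\kappa\mu^2\,\frac{\rho^{|y|}}{1-\rho}\Big(\frac\theta\tau\Big)^{|x|}\le700\,e^{-|y|/250}\,e^{-(q-4)|x|/(500s)} .$$

Together with (1), this gives the bound on $G$.

Finally, an eigenspace containing a vector that is not colour-invariant contains one that is odd under $1\leftrightarrow2$. The corresponding function of a column has autocorrelation proportional to $(\lambda/\lambda_0)^{|x|}$. This is at most an $L$-dependent constant times the probability that the two columns are connected, which proves the eigenvalue bound. ∎

***Proof of Theorem 2.*** We pass to a spin-$\frac12$ chain by the Ashkin–Teller transformation of [14]. Identify the colours with $\Gamma=\mathbb Z_2\times\mathbb Z_2$, whose non-trivial characters are $\phi^1$, $\phi^2$ and $\phi^3=\phi^1\phi^2$. Let $R^1_y$ reverse $\phi^1_y$ and fix $\phi^2_y$, and let $R^2_y$ do the opposite. Then $E_y=(1+R^1_y)(1+R^2_y)$ and $4\delta=1+\sum_j\phi^j\phi^j$.

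Attach two spins $y^-$ and $y^+$ to each row, with Pauli matrices $X,Y,Z$, and substitute

$$\begin{aligned}\phi^1_y\phi^1_{y+1}&\to-Z_{y^+}Z_{(y+1)^-},&\quad R^1_y&\to-X_{y^-}X_{y^+},\\ \phi^2_y\phi^2_{y+1}&\to-X_{y^+}X_{(y+1)^-},&\quad R^2_y&\to-Z_{y^-}Z_{y^+}.\end{aligned}\tag{3}$$

This preserves all commutation relations. Restrict the left sides to $\Gamma$-invariant vectors, and the right sides to $\prod X=\prod Z=1$. The products around the ring then agree, and both families generate the full matrix algebra in dimension $4^{L-1}$. So (3) is a unitary equivalence between these sectors. It takes $T_L$ to $\hat T=\hat V^{1/2}\hat D\hat V^{1/2}$, where

$$\hat V=\prod_y(v+4P_{y^-,y^+}),\qquad \hat D=\prod_y(1-wP_{y^+,(y+1)^-}),$$

and $P$ projects on the singlet. This is a discrete-time form of Hida's alternating chain [15].

Give the two spins $y^+$ and $(y+1)^-$ the sign $\epsilon=(-1)^y$, and conjugate those with $\epsilon=-1$ by $Y$. The factors of $\hat V$ and $\hat D$ become

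$$v+2|\Phi\rangle\langle\Phi|\quad\text{and}\quad\Big(1-\frac w2\Big)+\frac w2\,\mathrm{Swap},\qquad \Phi=|00\rangle+|11\rangle.\tag{4}$$

The Lieb–Mattis argument [16] now applies. In the sector of zero magnetisation, $\hat T$ is non-negative and irreducible. Its leading vector $\Omega$ overlaps the product of singlets on the pairs $y^\pm$, so it has total spin zero. Every multiplet meets this sector, so $\Omega$ is the unique leading vector of $\hat T$. It satisfies $\prod X=\prod Z=1$, and hence corresponds to the leading Potts vector.

Strip expectations of $\Gamma$-invariant functions of one column are therefore given by

$$\omega(O)=\lim_{N\to\infty}\frac{\operatorname{Tr}O(\hat D\hat V)^N}{\operatorname{Tr}(\hat D\hat V)^N}=\langle\Omega|\hat V^{1/2}O\hat V^{-1/2}|\Omega\rangle .$$

This functional is invariant under translations and spin rotations. On each local operator it is bounded uniformly in $L$. Constants below may depend on $v$ and $w$, but not on $L$.

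We also need a row-to-row matrix, which is the discrete analogue of the one in [10]. Write

$$v+4P=\sum_{\alpha=0}^3c_\alpha\, g_\alpha\otimes g_\alpha,\qquad g=(1,iX,iY,iZ),\qquad c=(v+1,1,1,1).$$

Expanding every factor of $\hat V$ in this way gives $\hat{\mathcal Z}(L,N):=\operatorname{Tr}\hat T^N=\operatorname{Tr}\hat K^L$, where

$$\hat K=c^{1/2}Mc^{1/2},\qquad M(\alpha,\alpha')=\operatorname{Tr}\prod_{x=1}^N\big[(1-wP)\,g_{\alpha_x}\otimes g_{\alpha'_x}\big].\tag{5}$$

Here $c$ acts diagonally on sequences of labels. The matrix $M$ is symmetric, by exchange of the two spins. It is real, because conjugation by $Y\otimes Y$ acts on each factor as complex conjugation.

**Lemma 2.** *The two-spin correlations of $\omega$ tend to zero with distance, uniformly in $L$.*

*Proof.* We combine Gaussian domination [17] with the uncertainty argument of [18, 19]. For real $f$ let $A=\frac12\sum_yf_y(Z_{y^-}+Z_{y^+})$, which commutes with $\hat V$. Let $\nu$ be the spectral measure of $\hat T/\lambda_0$ in the vector $A\Omega$. We use twice the fact that a matrix $1+bH+O(b^2)$, with $H$ anti-Hermitian, has norm at most $e^{Cb^2}$ for small real $b$.

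First, conjugation by $e^{tA}$ changes a factor $\hat D_y$ of $\hat D$ into $\hat D_y^{1/2}W\hat D_y^{1/2}$. Here $W$ has the form just described, with $b=t(f_{y+1}-f_y)$. Hence $\langle\Omega|e^{tA}\hat Te^{-tA}|\Omega\rangle\le\lambda_0e^{Ct^2\|\nabla f\|^2}$, and the terms of order $t^2$ give

$$\int(1-\lambda)\,d\nu\le C\|\nabla f\|^2 .$$

Second, multiplying $v+4P$ by $e^{b(Z\otimes1+1\otimes Z)/2}$ adds $-ivb/2$ to the $(0,3)$ and $(3,0)$ entries of the coefficient matrix $c$, up to $O(b^2)$. This perturbation is again anti-Hermitian. Hölder's inequality for the $L$ factors $\hat K$ gives

$$\operatorname{Tr}\big(e^{tA/2}\hat Te^{tA/2}\big)^N\le e^{CNt^2\|f\|^2}\operatorname{Tr}\hat T^N .$$

Let $N\to\infty$ and expand the leading eigenvalue to second order in $t$. This yields

$$\int\frac{1+\lambda}{1-\lambda}\,d\nu\le C\|f\|^2 .$$

By Cauchy–Schwarz, $\|A\Omega\|^2\le C\|f\|\,\|\nabla f\|$. Applying this to each Fourier mode and using translation invariance, we obtain

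$$\|A\Omega\|^2\le\frac CL\sum_k|k|\,|\hat f(k)|^2,\qquad f_y=\frac1L\sum_{-\pi<k\le\pi}\hat f(k)e^{iky}.$$

For $r\le L/2$ choose $\hat f(0)=0$ and $\hat f(k)=(1-e^{-ikr})/|k|$. Then

$$f_0-f_r=S_r:=\frac1L\sum_{k\ne0}\frac{2-2\cos kr}{|k|},\qquad \|A\Omega\|^2\le CS_r .$$

The terms with $|k|\ge1/r$ show that $S_r\ge C^{-1}\log r-C$, since their cosine part is bounded by summation by parts.

Take a spin $i$ in row 0 and a spin $j$ in row $r$, and let $O=\hat V^{1/2}S_i^+S_j^-\hat V^{-1/2}$, with $S^\pm=(X\pm iY)/2$. This operator is bounded and satisfies $[A,O]=S_rO$. Therefore $|\omega(S_i^+S_j^-)|\le CS_r^{-1/2}$. Rotation invariance gives the other components. ∎

The Lee–Yang property now upgrades this to clustering of all local operators. The zero-free statement in the next proof is a version of the theorems of Asano and of Suzuki and Fisher [20, 21]. Such theorems were applied to the ferromagnetic Potts model in [22].

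**Lemma 3.** *Let $O$ and $O'$ be local operators, and let $O'_r$ be $O'$ translated by $r$ rows. Then $\omega(OO'_r)-\omega(O)\omega(O')\to0$ as $r\to\infty$, uniformly in $L\ge2r$.*

*Proof.* For each spin $i$ in the two supports choose $n_i=Z+i(u_iX+u'_iY)$, with $u_i,u_i'$ real and $u_i^2+u_i'^2<1$. Put

$$Q(z)=\omega\Big(\prod_i(1+\epsilon_iz_in_i)\Big).$$

We claim that $Q\ne0$ when all $\operatorname{Re}z_i>0$, and that $Q$ is real when all $z_i$ are imaginary.

Work in the frame (4) at finite $N$, and orient the world line of each spin according to $\epsilon$. Each insertion, read along its line, is $1+z_in_i$. Each factor (4) has two incoming and two outgoing legs, and is a positive combination of the two ways of pairing them. Evaluated on incoming vectors $(1,x_j)$ and outgoing vectors $(1,y_j)$, it equals

$$\gamma(1+x_1y_1)(1+x_2y_2)+\gamma'(1+x_1y_2)(1+x_2y_1),\qquad\gamma,\gamma'>0 .$$

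This does not vanish when all four variables lie in the open unit disc. Otherwise the cross ratio of $x_1,x_2,-1/y_1,-1/y_2$ would be negative, so that the first pair would separate the second on a circle. That is impossible, because a circle meets the disc in a single arc.

Next we join legs. If $a+bx+b'y+a'xy$ has no zero in the open bidisc, setting $x=y$ shows that $a\ne0$ and $|a'|\le|a|$. So $a+a'\zeta\neq0$ for $|\zeta|<1$. Joining two legs through $\operatorname{diag}(1,\zeta)$ therefore preserves the absence of zeros.

The matrix $n_i$ is conjugate under $SU(1,1)$ to a positive multiple of $Z$. For $\operatorname{Re}z_i>0$, the insertion is thus proportional to $U\operatorname{diag}(1,\zeta)U^{-1}$, with $U\in SU(1,1)$ and $|\zeta|<1$. The group $SU(1,1)$ preserves the disc and is closed under transposition, so $U$ and $U^{-1}$ can be absorbed into the adjacent legs. On lines without an insertion let $\zeta\to1$, and then let $N\to\infty$. Since $Q(0)=1$, Hurwitz's theorem gives the first claim.

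For imaginary $z_i$ the insertions have the form $\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix}$. Products of such matrices have real trace, so expanding in pairings gives the second claim.

Now take any sequence $r\to\infty$, $L\ge2r$, along which the signs are fixed and $\omega$ converges on the two supports $I$ and $J$. The limit $Q$ inherits both properties. It is affine in each variable, so near 0 we have $\operatorname{Re}\partial_i\log Q\ge0$ whenever all real parts are non-negative, with equality at imaginary points. One-spin expectations vanish by symmetry. Lemma 2 then gives $\partial_i\partial_j\log Q(0)=0$ for $i\in I$ and $j\in J$.

We use the following fact. Suppose that $H$ is analytic near 0, that $\operatorname{Re}H\ge0$ whenever all $\operatorname{Re}z_i\ge0$, and that $\operatorname{Re}H(0)=0$ and $\nabla H(0)=0$. Then $H$ is constant. Indeed, on a line $z=ta$ with all $a_i>0$, a leading term of order at least two would make $\operatorname{Re}H$ negative for some $t$ with $\operatorname{Re}t>0$.

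Applied to $z_I\mapsto\partial_j\log Q(z_I,0)$, this shows that $\partial_i\partial_j\log Q(z_I,0)=0$ for all small $z_I$. Applied next to $z_J\mapsto\partial_i\log Q(z_I,z_J)$, with $z_I$ small and imaginary, it shows that this function does not depend on $z_J$. Hence $Q(z_I,z_J)=Q(z_I,0)\,Q(0,z_J)$. The admissible $n_i$ span the traceless matrices, so the limiting functional factorises between $I$ and $J$. ∎

Consider a limit of strip measures. By (3) and Lemma 3, the colour differences along a column form a mixing stationary sequence. The staggered magnetisations

$$m_j=\lim_{n\to\infty}\frac1n\sum_{y=1}^n(-1)^y\phi^j_{0,y}$$

exist by the ergodic theorem.

Both $m_j^2$ and $m_1m_2m_3$ are $\Gamma$-invariant, and so are functions of the differences. They are also invariant under a shift by two rows, so they are constant. A shift by one row reverses the sign of $m_1m_2m_3$, which must therefore vanish. The three constants $m_j^2$ are equal by colour symmetry, so all of them vanish.

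It follows that $(-1)^yG(0,y)=(-1)^y\langle\phi^1_{0,0}\phi^1_{0,y}\rangle$ has Cesàro mean zero. This sequence is non-negative by (1), so $\inf_nG(0,2n)=0$.

Reflection positivity about rows gives $G(x,y)=\langle\psi_0,\mathcal K^{|y|}\psi_x\rangle$. Here $\mathcal K$ is a self-adjoint contraction and $\|\mathcal K^n\psi_x\|^2=G(0,2n)$. Thus $|G(x,y)|\le G(0,2n)$ whenever $|y|\ge2n$, which proves the theorem. ∎

***Proof of Theorem 3.*** We use the doubling argument of [10]; see also [23], where it is combined with symmetry twists. We repeat it in the discrete form needed here, which applies to both $\mathcal Z$ and $\hat{\mathcal Z}$. Define the non-negative quantities

$$p(L,N)=\log\frac{\mathcal Z(L,N)^2}{\mathcal Z(2L,N)},\qquad r(L,N)=\log\frac{\mathcal Z(L,N)^2}{\mathcal Z(L,2N)} .$$

**Lemma 4.** *Suppose that $p(L_0,N_0)$ and $r(2L_0,N_0)$ are less than $1/50$. Put $L_k=2^kL_0$, $N_k=2^kN_0$ and $\varepsilon_k=0.4^{2^k}/20$. Then $p(L,N_k)$, $p(L,2N_k)$ and $r(L,N_k)$ are $O(\varepsilon_k)$ for all even $L\in[L_k,2L_k]$.*

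*Proof.* If $p(L,N)\le u$, the terms of $\operatorname{Tr}K_N^L$ other than the largest sum to at most $e^u-1$ times the largest. Hence $p(2L,N)\le2(e^u-1)^2$. The same holds for $r$ when $N$ is doubled. By definition,

$$p(L,2N)+2r(L,N)=r(2L,N)+2p(L,N).$$

Suppose that $p(L,N)$ and $r(2L,N)$ are at most $\varepsilon\le1/50$. The identity gives $p(L,2N)\le3\varepsilon$, so $p(2L,2N)\le20\varepsilon^2\le\varepsilon$. The identity at $2L$ then gives $r(4L,N)\le3\varepsilon$, so $r(4L,2N)\le20\varepsilon^2$.

By induction, $p(L_k,N_k)$ and $r(2L_k,N_k)$ are at most $\varepsilon_k$, and $p(L_k,2N_k)\le3\varepsilon_k$. For even $L\ge L_k$ and $N\in\{N_k,2N_k\}$ we therefore have $\log\mathcal Z(L,N)=L\log\|K_N\|+O(\varepsilon_k)$. This proves the bounds on $p$. It also shows that $r(L,N_k)$ is proportional to $L$ up to $O(\varepsilon_k)$, and its value at $2L_k$ is at most $\varepsilon_k$. ∎

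If the hypothesis holds for $\mathcal Z$, then $(\lambda_1/\lambda_0)^{N_k}=O(\varepsilon_k)$ for $L_k\le L\le2L_k$. Hence $\limsup\xi_L\le N_0/\log2.5$.

The hypothesis also persists in a neighbourhood of the given couplings. There the functions $f_k=(L_kN_k)^{-1}\log\mathcal Z(L_k,N_k)$ satisfy $f_{k+1}-f_k=O(\varepsilon_k)$. Their derivatives of order $n$ are $O(4^{kn})$, since they are normalised cumulants of sums of $O(4^k)$ bounded variables. Interpolating between orders 0 and $2n$ bounds the $n$th derivatives of $f_{k+1}-f_k$ by $O(4^{kn}\varepsilon_k^{1/2})$. This is summable, so the free energy is smooth. It remains to verify the hypothesis.

In case (a), use (2) for a lower bound and drop the vertical weights for an upper bound:

$$(s-2)^{LN}\le\mathcal Z(L,N)\le\big(s^N+(q-1)v^N\big)^L .$$

Take $L_0=4$, and let $N_0$ be the least even integer above $2(s/q)\log q$. Then $(v/s)^{N_0}\le q^{-2}$. So $p(4,N_0)$ and $r(8,N_0)$ are $O(q^{-1}\log q)$, uniformly in $v$ and $w$.

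In case (b), let $H_L=\sum_j\mathbf S_j\cdot\mathbf S_{j+1}$ be the spin-one Heisenberg ring, and put $\mathcal Z_L(b)=\operatorname{Tr}e^{-bH_L}$. The second initialisation in [10] states that

$$\frac{\mathcal Z_{2n}(b)}{\mathcal Z_n(b)^2}\ge0.99,\qquad\frac{\mathcal Z_{2n}(2b)}{\mathcal Z_{2n}(b)^2}\ge0.99\qquad(n=2304,\ b=784).\tag{6}$$

The operator $\hat D$ equals 1 when every pair $y^+,(y+1)^-$ is a triplet, and is at most $1-w$ on the orthogonal complement. The compression of $\sum_y4P_{y^-,y^+}$ to the triplet space is $L-H_L$.

At fixed $L$, let $vw\to\infty$. Degenerate perturbation theory shows that $3^L$ eigenvalues of $v^{-L}\hat T$ are $1+(L-e)/v+O(1/(v^2w))$, where $e$ runs over the spectrum of $H_L$. The others are at most $1-w+O(1/v)$. Thus $v^{-LN}\hat{\mathcal Z}(L,N)\to e^{bL}\mathcal Z_L(b)$ when $N/v\to b$. By (6), Lemma 4 applies to $\hat{\mathcal Z}$ with $L_0=2304$ as soon as $vw$ exceeds some constant $c_1$.

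Fix such $v$ and $w$. We show that $\mathcal Z/\hat{\mathcal Z}\to1$ at $N=N_k$ and $L\in\{L_k,2L_k\}$, as $k\to\infty$. This gives the hypothesis for $\mathcal Z$ at a large scale, and so completes the proof.

For $h\in\Gamma$, let $\mathcal Z^h=\operatorname{Tr}(K_N^Lh)$ be the Potts partition function with a seam $h$ between two rows. For $g\in\{1,X,Y,Z\}$, let $\hat T_g$ be $\hat T$ with one factor $v+4P$ conjugated by $g$ on one of its spins.

With the seam, (3) requires $\prod Z=\phi^1(h)$ and $\prod X=\phi^2(h)$. Let $\Pi_h$ project on this sector. The four $\Gamma$-sectors of a Potts column correspond to the four choices of sign in the images of $R_0^1$ and $R_0^2$. Conjugation by $g$ produces exactly these choices. Hence, for even $L$,

$$\mathcal Z^h=\sum_g\operatorname{Tr}\big(\Pi_h\hat T_g^N\big).\tag{7}$$

In the representation (5), $\operatorname{Tr}\hat T_g^N=\operatorname{Tr}(\hat K^LU_g)$, where $U_g$ is a diagonal sign matrix commuting with $\hat K$. Cyclic permutation of the spin axes commutes with $\hat K$ and permutes $U_X,U_Y,U_Z$, whose product is 1. A simple eigenvector of $\hat K$ therefore has all $U_g=1$.

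Lemma 4, at the scales $k-1$ and $k$, now gives $\operatorname{Tr}\hat T_g^N=(1+o(1))\hat{\mathcal Z}$ at each of the sizes $(L/2,N)$, $(L,N)$ and $(L,2N)$. Since $r(L,N)\to0$, each $\operatorname{Tr}\hat T_g^N$ at size $(L,N)$ is dominated by a single eigenvector. For $g=1$ this is $\Omega$, and the other three $g$ are equivalent by rotation. So (7), without a seam, gives

$$\mathcal Z/\hat{\mathcal Z}=1+3\eta+o(1),\qquad\eta\in\{0,1\}.$$

We exclude $\eta=1$ by looking at odd widths. Let $a_n$ be the trace of $K_N^n$ on $\Gamma$-invariant vectors, and $b_n$ its trace on each of the three other sectors. At width $n$ we have $\mathcal Z=a_n+3b_n$, and $\mathcal Z^h=a_n-b_n$ for non-trivial $h$.

Fix the values of the non-trivial character that is unchanged by $h$. What remains is an Ising model, in which the seam reverses one layer of vertical couplings. For odd $n$ the model with the seam is gauge equivalent to a ferromagnet, so $0\le\mathcal Z\le\mathcal Z^h$. That is,

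$$|b_n|\le a_n/3\qquad(n\text{ odd}).\tag{8}$$

Put $m=L/2$, which is even, and rescale $K_N$ by $\hat{\mathcal Z}(m,N)^{-1/m}$. Averaging (7) over $h$ gives $a_m,a_{2m}\to1$. Equation (7) also gives $b_m\le1+o(1)$ and $b_{2m}=\eta+o(1)$.

Suppose that $\eta=1$ along a subsequence. Then each sector has one eigenvalue whose $m$th power tends to 1, and the remaining $m$th powers sum to $o(1)$. Hence both $|a_{m+1}|$ and $|b_{m+1}|$ tend to 1, contradicting (8). So $\eta=0$ for large $k$. ∎

To summarise, the mixed Potts model has neither an ordered nor a critical magnetic phase for any integer $q\ge9$, whatever the temperature and coupling ratio. For large $q$ the gap extends to the whole spectrum. The four-state model never orders, and its low-temperature regime is governed by the gapped spin-one Heisenberg chain.

Several parts of the conjecture of [6] are not proved here. We have no result for $5\le q\le8$ or for non-integer $q$. For $9\le q<q_1$ we have not excluded a transition confined to colour-symmetric observables. For $q=4$ we have not excluded a transition without long-range order at intermediate temperatures.
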